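# Arrow's theorem for correlated voters: a spectral gap suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the quantitative Arrow theorem for every Gibbs distribution of votes with summable interactions whose Glauber dynamics has a spectral gap. No assumption on degrees, symmetry or the form of the interaction is needed. Under a log-Sobolev inequality the bound is polynomial. This proves the universal high-temperature conjecture of Koehler and Mossel in a stronger form. We also prove their second conjecture, a sharp sub-Gaussian inequality for random permutations. We then show that the mean-field threshold for Arrow's theorem with $q$ candidates is exactly $3/(q+1)$. For three candidates, $3/4$ is also the sharp universal threshold over all graphs of large maximum degree.

## 1. Introduction

There are $n$ voters and $q\ge3$ candidates. For a ranking $\pi\in S_q$, let $x^{ab}(\pi)=1$ if $a$ is above $b$, and $-1$ otherwise. Put $N=\binom q2$ and $\varphi(\pi)=(x^{ab}(\pi))_{a<b}\in\mathbb R^N$. We extend vectors in $\mathbb R^N$ antisymmetrically: $\lambda_{ba}=-\lambda_{ab}$ and $\lambda_{aa}=0$.

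A *constitution* $F$ assigns to each profile $X\in S_q^n$ comparisons $F^{ab}(X)=-F^{ba}(X)\in\{\pm1\}$. We always assume independence of irrelevant alternatives: $F^{ab}$ depends only on $(x^{ab}(X_i))_{i\le n}$.

Let $\mathcal F_q$ be the class of constitutions that are transitive on every profile. Such a constitution splits the candidates into blocks ranked in a fixed order. On each block of size at least three, it copies or reverses the ranking of a single voter [W, Mo].

For a law $\mu$ on profiles, define
$$\operatorname{par}_\mu(F)=\mu(F(X)\text{ is intransitive}),\qquad \operatorname{dist}_\mu(F)=\min_{G\in\mathcal F_q}\mu(F\ne G).$$
A family of laws satisfies the *quantitative Arrow theorem* (QA) if for each $\varepsilon>0$ there is $\delta>0$, uniform over the family, such that $\operatorname{dist}_\mu(F)\ge\varepsilon$ implies $\operatorname{par}_\mu(F)\ge\delta$.

### Previous results

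For independent uniform voters, Kalai [Ka] proved QA for balanced constitutions and Mossel [Mo] proved it in general. Keller [Ke] obtained the essentially optimal bound $\delta=c\varepsilon^3$. Mossel, Oleszkiewicz and Sen [MOS] treated i.i.d. voters with full support. Alekseev and Filmus [AF] extended the i.i.d. theory to other predicates.

Koehler and Mossel [KM] studied correlated voters in the *Kendall model* on a graph $G$:
$$\mu_{G,\beta}(X)\propto\exp\Big(\beta\sum_{ij\in E(G)}\langle\varphi(X_i),\varphi(X_j)\rangle\Big),\qquad \beta\ge0.$$
The *mean-field model* $Q_{n,\alpha}$ of Raffaelli and Marsili [RM] is the complete graph with $\beta=\alpha/n$. Koehler and Mossel proved QA in three cases:

- the mean-field model with $q=3$ and $\alpha<3/4$, which is sharp;
- the mean-field model with any $q$ and $\alpha<1/(q-1)$;
- a perfect matching with $q=3$.

In each case the law is a product over pairs of voters or is contiguous to a product. Their Conjecture 1 asserts that QA holds uniformly over all graphs of maximum degree $d$ whenever $\beta d<\beta'(q)$, for some $\beta'(q)>0$. Their Conjecture 2 is Theorem 3 below.

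Influence inequalities have since been extended to weakly dependent measures [KLMM, CCZ]. To my knowledge both conjectures have remained open, and QA was not known even for a path with fixed $\beta>0$.

### New results

Call $\mu$ *$K$-bounded* if $\mu(X)\propto\exp\sum_{A\subseteq[n]}\Phi_A(X_A)$ for some functions $\Phi_A$ with
$$\sum_{A\ni i}|A|^2\|\Phi_A\|_\infty\le K\quad\text{for every }i.$$
This allows individual biases, repulsion, interactions within groups and unbounded degrees.

For a function $W$ on a product space, let $\partial_iW(X)$ be its oscillation as coordinate $i$ varies with the others fixed. Put $|\nabla W|^2=\sum_i(\partial_iW)^2$. The Poincaré and log-Sobolev inequalities with constant $L$ state that, for all $W$,
$$\text{(P)}\quad\operatorname{Var}W\le L\,\mathbb E|\nabla W|^2,\qquad\qquad\text{(LS)}\quad\operatorname{Ent}(W^2)\le L\,\mathbb E|\nabla W|^2 .$$
Recall that (LS) implies (P). For $K$-bounded laws, (P) is equivalent, up to constants, to a spectral gap for the Glauber dynamics in which each voter updates at rate one.

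**Theorem 1.** Let $\mu$ be $K$-bounded and satisfy (P) with constant $L$. There is $C=C(q,K,L)$ such that, for every constitution $F$ and every $0<\varepsilon\le1/2$,
$$\operatorname{dist}_\mu(F)\ge\varepsilon\quad\Longrightarrow\quad\operatorname{par}_\mu(F)\ge\exp\big(-C\log^2(1/\varepsilon)\big).$$
If $\mu$ satisfies (LS) with constant $L$, the lower bound improves to $\varepsilon^C$.

**Corollary 2 (Conjecture 1 of [KM]).** QA holds with $\delta=\varepsilon^{C(q)}$, for $\varepsilon\le 1/2$, for all Kendall models on graphs of maximum degree $d$ with $\beta d\le 1/(q(q-1))$.

Theorem 1 also applies to every $K$-bounded law satisfying Dobrushin's condition, by Fact B below. Since (LS) tensorizes, it covers matchings for every $q$ and $\beta$.

Next we locate the threshold. Let $\Psi(\lambda)=\log\mathbb E e^{\langle\lambda,\varphi(\pi)\rangle}$, where $\pi$ is uniform on $S_q$.

**Theorem 3 (Conjecture 2 of [KM]).** For all $q$ and $\lambda$, we have $\Psi(\lambda)\le\frac{q+1}{6}|\lambda|^2$. The constant is optimal.

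**Theorem 4.** Let $q\ge3$.

(a) If $\alpha<3/(q+1)$, the family $(Q_{n,\alpha})_n$ satisfies QA with $\delta=\varepsilon^{C(q,\alpha)}$ for $\varepsilon\le1/2$.

(b) If $\alpha>3/(q+1)$, it does not satisfy QA.

**Theorem 5.** Let $\alpha_3=3/4$, and let $\alpha_q=3/(2(q+1))$ for $q\ge4$. For each $\alpha<\alpha_q$ there is $d_0$ with the following property. The Kendall models on all graphs of maximum degree $d\ge d_0$ with $\beta d\le\alpha$ satisfy (P) with a uniform constant, and hence satisfy QA.

By Theorem 4(b), the constant $\alpha_3$ is optimal, and $\alpha_q$ is within a factor of two of optimal. Koehler and Mossel asked whether the complete graph determines the universal threshold. Theorem 5 shows that it does for three candidates and large degree. I do not determine the exact universal constant for small degrees or for $q\ge4$, and I do not treat the critical point.

### Method

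Mossel's proof [Mo] combines Barberà's pivotal-voter argument [B] with reverse hypercontractivity, and uses the invariance principle when all influences are small. We apply Barberà's argument to two *blocks* of voters, which removes the need for an invariance principle. We replace reverse hypercontractivity by a hitting inequality for dependent variables, Proposition 3.3. It follows from concentration of measure and a gradient bound for a single sweep of resampling.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line. They depend only on the parameters in the hypotheses, and never on $n$.

Let $\Sigma=\prod_i\Sigma_i$ with $|\Sigma_i|\le M$. We write $X^{i\leftarrow s}$ for $X$ with coordinate $i$ replaced by $s$. For $i\ne j$, let $\|\partial_{ij}W\|$ be the largest absolute mixed second difference of $W$ in coordinates $i$ and $j$. A positive probability measure $\nu$ on $\Sigma$ is *$M$-local* if, for every $i$,
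$$\partial_i\log\nu\le M,\qquad\sum_{j\ne i}\|\partial_{ij}\log\nu\|\le M .$$
A $K$-bounded law is $C(q,K)$-local. The single-site conditional probabilities of a local measure are at least $c$, so
$$\mathbb E\max_s W(X^{i\leftarrow s})\le C\,\mathbb EW\qquad(W\ge0).\tag{2.1}$$

For $\gamma\in\{1,2\}$, call $\nu$ *$\gamma$-concentrated* if every $\Gamma$ with $|\nabla\Gamma|\le1$ everywhere satisfies
$$\nu(|\Gamma-\mathbb E\Gamma|>t)\le Ce^{-t^\gamma/C}\qquad(t\ge0).$$

**Fact A.** If the single-site conditional probabilities are bounded below, then (P) implies $1$-concentration and (LS) implies $2$-concentration.

Indeed, $\partial_i\Gamma$ does not depend on coordinate $i$. So (2.1) gives $\mathbb E|\nabla e^{s\Gamma/2}|^2\le Cs^2\,\mathbb Ee^{s\Gamma}$ for all real $s$. The standard arguments of Aida–Stroock and Herbst then apply [L, Chapters 3 and 5].

**Fact B** (Marton [Ma]; see also [GSS, SS]). Let $\nu$ be positive, with single-site conditional probabilities at least $1/M$. Suppose that changing coordinate $j$ changes the conditional law of coordinate $i$ by at most $A_{ij}$ in total variation. If $A$ is symmetric with row sums at most $1-1/M$, then $\nu$ satisfies (LS) with a constant depending only on $M$.

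The references use a common alphabet. One reduces to that case by splitting each symbol into equally likely copies.

## 3. Sweeps and a hitting inequality

A *sweep* with constant $M$ is a Markov kernel on $\Sigma$ of the form
$$R(X,Y)=\prod_{i=1}^n r_i(Y_i\mid Y_{<i},X_{\ge i}),$$
where the probability vectors $r_i(\cdot\mid Z)$, for $Z\in\Sigma$, have two properties.

1. The support of $r_i(\cdot\mid Z)$ is a set $\mathcal A_i(Z_i)$ depending only on $Z_i$, and $r_i\ge1/M$ on it.
2. For $j\ne i$, changing $Z_j$ changes $\log r_i(s\mid Z)$ by at most $a_{ij}$. All row and column sums of $(a_{ij})$ are at most $M$.

The matrix $(a_{ij})$ need not be small.

Let $u_i$ be arbitrary maps on $\Sigma_i$, called *labels*, and put $u(Y)=(u_i(Y_i))_i$. Site $j$ is *free at $X$* if every value of $u_j$ is attained on $\mathcal A_j(X_j)$.

**Lemma 3.1.** Fix $X$ and let $Y\sim R(X,\cdot)$. For each free site $j$, choose $X^j$ agreeing with $X$ off $j$. There are functions $w_{j,s}(Y)\ge0$, for $s\in\mathcal A_j(X^j_j)$, which vanish unless $u_j(s)=u_j(Y_j)$ and satisfy
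$$RW(X^j)=\mathbb E\sum_s w_{j,s}(Y)\,W(Y^{j\leftarrow s})\quad\text{for all }W.\tag{3.1}$$
Moreover, $w_j=\sum_sw_{j,s}$ has mean one and is at most $C$. For every real vector $\theta$, the sum $S_\theta=\sum_{j\text{ free}}\theta_j(w_j-1)$ satisfies
$$\mathbb ES_\theta^2\le C|\theta|^2,\qquad\mathbb Ee^{S_\theta}\le e^{C|\theta|^2}.\tag{3.2}$$

*Proof.* Let $k_j(s)\ge1$ be the number of symbols in $\mathcal A_j(X_j)$ with label $u_j(s)$. Set
$$w_{j,s}(Y)=\frac{\mathbf 1\{u_j(s)=u_j(Y_j)\}}{k_j(s)}\cdot\frac{R(X^j,Y^{j\leftarrow s})}{R(X,Y)}.$$
Summing over $Y_j$ gives (3.1). Taking $W=1$ gives $\mathbb Ew_j=1$.

Factor $w_{j,s}=\prod_i\rho_{i,s}$ according to the steps of the sweep, putting the prefactor into $\rho_{j,s}$. For $i\ne j$, the factor $\rho_{i,s}$ is a ratio of two values of $r_i(Y_i\mid\cdot)$ whose arguments differ only at $j$. Thus it depends only on $Y_{\le i}$, has conditional mean one given $Y_{<i}$, and satisfies $|\log\rho_{i,s}|\le a_{ij}$. For $i<j$ it does not depend on $s$. Also $\rho_{j,s}\le M$ and $\sum_s\mathbb E[\rho_{j,s}\mid Y_{<j}]=1$.

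It follows that
$$\mathbb E[w_j\mid Y_{\le i}]=\begin{cases}\prod_{l\le i}\rho_{l,s},&i<j,\\[2pt] \sum_s\prod_{l\le i}\rho_{l,s},&i\ge j.\end{cases}$$
This martingale is bounded by $C$. Its $i$th increment is at most $Ca_{ij}$ in absolute value, where we set $a_{jj}=1$.

The martingale increments of $S_\theta$ are therefore bounded by $C\sum_ja_{ij}|\theta_j|$. By Schur's test, the squares of these bounds sum to at most $C|\theta|^2$. Orthogonality of increments and the Azuma–Hoeffding bound give (3.2). ∎

By duality, the first inequality of (3.2) gives
$$\sum_{j\text{ free}}\operatorname{Cov}(w_j,W)^2\le C\operatorname{Var}_{R(X,\cdot)}W.\tag{3.3}$$

The next lemma is a discrete analogue of the reverse Poincaré and reverse log-Sobolev inequalities for diffusions [BGL].

**Lemma 3.2.**

(a) If $W$ depends only on $u$, then
$$\sum_{j\text{ free at }X}(\partial_jRW(X))^2\le C\operatorname{Var}_{R(X,\cdot)}W.$$

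(b) Suppose all sites are free at every $X$. If $A$ is a nonempty event depending only on $u$, then $\big|\nabla\sqrt{-\log R\mathbf 1_A}\big|\le C$ everywhere.

*Proof.* The oscillation of a function at site $j$ is at most twice its largest change from $X$ to a point $X^j$. So it suffices to bound these changes for arbitrary choices of the $X^j$.

(a) By (3.1), $RW(X^j)-RW(X)=\operatorname{Cov}(w_j,W)$. Apply (3.3).

(b) Since all sites are free, $R\mathbf 1_A>0$. Put $G=-\log R\mathbf 1_A$ and
$$e_j=\frac{R\mathbf 1_A(X^j)}{R\mathbf 1_A(X)}-1=\mathbb E[w_j-1\mid Y\in A].$$
Jensen's inequality and (3.2) give
$$\langle\theta,e\rangle\le\log\mathbb E[e^{S_\theta}\mid Y\in A]\le G(X)+C|\theta|^2.$$
Optimizing over $\theta$ yields $|e|^2\le CG(X)$.

We have $1+e_j\le C$. Exchanging $X$ and $X^j$ shows that $1+e_j\ge1/C$. Hence
$$\sum_j(G(X^j)-G(X))^2\le CG(X).$$
If $G(X)=0$, all these differences vanish. Otherwise, use $|\sqrt a-\sqrt b|\le|a-b|/\sqrt b$ with $b=G(X)$. ∎

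**Proposition 3.3 (hitting inequality).** Let $\nu$ be $M$-local and $\gamma$-concentrated. Let $u_i,v_i$ be labels such that every pair consisting of a value of $u_i$ and a value of $v_i$ occurs on $\Sigma_i$. Let $A$ depend only on $u$, and let $B$ depend only on $v$. If $\nu(A),\nu(B)\ge\eta$ with $0<\eta\le1/2$, then
$$\nu(A\cap B)\ge\exp\big(-C\log^{2/\gamma}(1/\eta)\big).$$

*Proof.* Let $R$ resample the sites in order, each from $\nu$ conditioned on the other sites and on its own $v$-label. This is a sweep with $a_{ij}=\|\partial_{ij}\log\nu\|$, and all sites are always free for $u$. It preserves both $\nu$ and $v$, so
$$\nu(A\cap B)=\mathbb E[\mathbf 1_B\,R\mathbf 1_A].$$

Put $\Gamma=\sqrt{-\log R\mathbf 1_A}$. By Lemma 3.2(b) and concentration, $\nu(|\Gamma-\mathbb E\Gamma|>t)\le\eta/4$ for some $t\le C\log^{1/\gamma}(1/\eta)$.

Since $\mathbb ER\mathbf 1_A\ge\eta$, we have $R\mathbf 1_A\ge\eta/2$ with probability at least $\eta/2$. Hence $\mathbb E\Gamma\le\sqrt{\log(2/\eta)}+t$. So $\Gamma\le\sqrt{\log(2/\eta)}+2t$ outside a set of measure at most $\eta/4$. Therefore
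$$\nu(A\cap B)\ge\tfrac34\eta\exp\Big(-\big(\sqrt{\log(2/\eta)}+2t\big)^2\Big).\qquad∎$$

## 4. Proof of Theorem 1

Take $\gamma=1$ under (P) and $\gamma=2$ under (LS). By Fact A, $\mu$ is $\gamma$-concentrated.

Fix distinct candidates $a,b,c$ and write
$$x=x^{ab},\quad y=x^{bc},\quad z=x^{ca},\qquad f=F^{ab},\quad g=F^{bc},\quad h=F^{ca}.$$
The triple $(x_i,y_i,z_i)$ of voter $i$ can take exactly the six nonconstant values. The outcome is cyclic on $\{a,b,c\}$ exactly when $f=g=h$.

### 4.1. Block influences

Let $p\in(0,1/2]$ be a constant, chosen in Lemma 4.1 in terms of $q$ and $K$. The kernel $T_i^x$ does nothing with probability $1-p$. Otherwise it resamples $X_i$ from $\mu$, conditioned on the other voters and on $y_i,z_i$. Define $T_i^y$ in the same way, conditioning on $x_i,z_i$. These kernels preserve $\mu$.

For $S\subseteq[n]$, let $T_S^x$ apply $T^x_i$ for $i\in S$ in increasing order, and define $T^y_S$ likewise. Put
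$$I_S(f)=\mathbb P(f(X)\ne f(Y)),\qquad X\sim\mu,\quad Y\sim T_S^x(X,\cdot).$$
Define $I_S(g)$ using $T_S^y$. If every element of $S$ precedes every element of $S'$, stationarity and a union bound give
$$I_{S\cup S'}\le I_S+I_{S'}.\tag{4.1}$$

For distinct indices, let $J_{ij}=\sum_{A\ni i,j}\|\Phi_A\|_\infty$ and $J_{ijl}=\sum_{A\ni i,j,l}\|\Phi_A\|_\infty$. Then $\sum_jJ_{ij}\le K$ and $\sum_{j,l}J_{ijl}\le K$.

On its support $\mathcal A_l(Z_l)$, an update at $l$ has probabilities
$$r_l(s\mid Z)=(1-p)\mathbf 1\{s=Z_l\}+p\,\frac{e^{H_l(s)}}{\sum_{s'\in\mathcal A_l(Z_l)}e^{H_l(s')}},\qquad H_l(s)=\sum_{A\ni l}\Phi_A(Z^{l\leftarrow s}).$$
For fixed $s$ and $Z_l$, regard $\log r_l$ as a function of the vector $H_l$. Its first and second derivatives are bounded uniformly in $p$. Thus, for distinct $i,j,l$,
$$\partial_i\log r_l\le CJ_{il},\qquad\|\partial_{ij}\log r_l\|\le C(J_{il}J_{jl}+J_{ijl}),\tag{4.2}$$
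with $C$ independent of $p$. In particular, once $p$ is fixed, any ordered pass applying $T_i^x$, $T_i^y$ or the identity at each site is a sweep with bounded constant.

### 4.2. Two influential blocks force a paradox

Fix $k\in\{0,\dots,n\}$. Let $R$ apply $T^x_{\le k}$ and then $T^y_{>k}$. Let $\nu(X,Y)=\mu(X)R(X,Y)$. We view $\nu$ as a positive measure on a product of $n$ sites, where site $i$ holds a pair $(X_i,Y_i)$ with $Y_i\in\mathcal A_i(X_i)$.

**Lemma 4.1.** For a sufficiently small constant $p$, the measure $\nu$ is $C$-local and $\gamma$-concentrated, uniformly in $k$.

*Proof.* By (4.2),
$$b_{ij}:=\|\partial_{ij}\log\nu\|\le C\Big(J_{ij}+\sum_{l\ne i,j}(J_{il}J_{jl}+J_{ijl})\Big).$$
The symmetric matrix $(b_{ij})$ thus has row sums bounded independently of $p$. Also $\partial_i\log\nu\le C+\log(1/p)$. This proves locality once $p$ is fixed.

Fix $X$ and consider the law $R(X,\cdot)$. Given the other coordinates of $Y$, the odds of $Y_i=s$ against $Y_i=X_i$ lie in $[p/C,Cp]$ for each allowed $s\ne X_i$. Changing $Y_j$ changes their logarithms by at most $b_{ij}$. So it changes the conditional law of $Y_i$ by at most $Cp\,b_{ij}$ in total variation. Here $C$ is still independent of $p$.

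Fix $p$ so that these bounds have row sums at most $1/2$. By Fact B, the laws $R(X,\cdot)$ satisfy (LS) uniformly in $X$.

Now let $\Gamma(X,Y)$ satisfy $|\nabla\Gamma|\le1$, and put $\bar\Gamma(X)=\mathbb E[\Gamma\mid X]$. Given $X$, the difference $\Gamma-\bar\Gamma$ has sub-Gaussian tails and variance at most $C$.

Apply Lemma 3.1 with constant labels, so that all sites are free. The pair $(X^j,Y^{j\leftarrow s})$ differs from $(X,Y)$ only at site $j$. Hence (3.1) gives
$$|\bar\Gamma(X^j)-\bar\Gamma(X)|\le|\operatorname{Cov}(w_j,\Gamma\mid X)|+C\,\mathbb E[\partial_j\Gamma\mid X].$$
Squaring, summing and using (3.3) shows that $|\nabla\bar\Gamma|\le C$. So $\bar\Gamma$ is concentrated under $\mu$. Adding the two tail bounds proves the lemma. ∎

**Lemma 4.2.** Let $0<\eta\le1/2$. If $I_{\le k}(f)\ge\eta$ and $I_{>k}(g)\ge\eta$, then
$$\operatorname{par}_\mu(F)\ge\exp\big(-C\log^{2/\gamma}(1/\eta)\big).$$
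The same holds with $f$ and $g$ exchanged.

*Proof.* Use the labels $u_i=(x(X_i),x(Y_i))$ and $v_i=(y(X_i),y(Y_i))$. For $i\le k$, the possible values of $v_i$ are $(1,1)$ and $(-1,-1)$. Each occurs together with all four values of $u_i$, because $x_i$ is unconstrained when $z_i=-y_i$. The symmetric statement holds for $i>k$. So Proposition 3.3 applies to the events
$$A=\{f(X)=1,\ f(Y)=-1\},\qquad B=\{g(X)=1,\ g(Y)=-1\}.$$

The first part of $R$ does not change $g$, and the second does not change $f$. The initial, intermediate and final profiles all have law $\mu$. Hence the two directions of change are equally likely, and
$$\nu(A)=\tfrac12I_{\le k}(f),\qquad\nu(B)=\tfrac12I_{>k}(g).$$

No $z_i$ changes, so $h(X)=h(Y)$. On $A\cap B$, the outcome at $X$ is cyclic if $h=1$, and the outcome at $Y$ is cyclic if $h=-1$. Thus $2\operatorname{par}_\mu(F)\ge\nu(A\cap B)$, and Proposition 3.3 gives the bound. The argument is symmetric in $(x,f)$ and $(y,g)$. ∎

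### 4.3. Small block influences

**Lemma 4.3.** We have $\operatorname{Var}f\le C\,I_{[n]}(f)$. For each voter $k$, the function $f$ differs from some function of $x_k$ with probability at most $C\,I_{[n]\setminus\{k\}}(f)$. The same statements hold for $g$ and $y_k$.

*Proof.* Take $R=T^x_{[n]}$ with labels $u_i=x_i$. Site $j$ is free when $y_j\ne z_j$. This has probability at least $c$ given the other voters, and $\partial_jRf$ does not depend on $X_j$. By Lemma 3.2(a),
$$\mathbb E|\nabla Rf|^2\le C\,\mathbb E\sum_{j\text{ free}}(\partial_jRf)^2\le C\,\mathbb E\operatorname{Var}_{R(X,\cdot)}f .$$
Stationarity, the law of total variance and (P) now give
$$\operatorname{Var}f=\operatorname{Var}Rf+\mathbb E\operatorname{Var}_{R(X,\cdot)}f\le C\,\mathbb E(f(Y)-f(X))^2\le C\,I_{[n]}(f).$$

For the second claim, let $\mu^\pi$ be the law of the other voters given $X_k=\pi$. Its density with respect to their marginal law lies in $[1/C,C]$. Comparing variances and gradients shows that $\mu^\pi$ satisfies (P) with constant $C$.

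With $X_k=\pi$ fixed, $T^x_{[n]\setminus\{k\}}$ is a sweep preserving $\mu^\pi$. The first argument, together with $\mu(X_k=\pi)\ge c$, gives
$$\operatorname{Var}_{\mu^\pi}f\le C\,I_{[n]\setminus\{k\}}(f).$$

For $s=\pm1$, choose $\pi_s$ with $x(\pi_s)=s$, and let $c_s$ be a most likely value of $f$ under $\mu^{\pi_s}$. If $x(\pi)=s$, then setting $X_k$ to $\pi$ or to $\pi_s$ gives the same restriction of $f$. Also $\mu^\pi\le C\mu^{\pi_s}$. Hence $\mu(f\ne c_{x_k})\le C\,I_{[n]\setminus\{k\}}(f)$. ∎

**Proposition 4.4.** Suppose $f$ and $g$ each take both values with probability at least $\varepsilon$. If $\operatorname{par}_\mu(F)<\exp(-C\log^{2/\gamma}(1/\varepsilon))$ for a sufficiently large $C$, then there is a voter $k$ such that $f$ is $\varepsilon$-close to a function of $x_k$ and $g$ is $\varepsilon$-close to a function of $y_k$.

*Proof.* Put $\eta=\varepsilon/C_1$ with $C_1$ large. By Lemma 4.3 and (4.1), for every $k$,
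$$I_{\le k}(f)+I_{>k}(f)\ge2\eta,\qquad I_{\le k}(g)+I_{>k}(g)\ge2\eta .$$
Choose $C$ so that the conclusion of Lemma 4.2 is false for this $\eta$.

Let $k\ge1$ be the first index with $\max(I_{\le k}(f),I_{\le k}(g))\ge\eta$. By symmetry, assume $I_{\le k}(f)\ge\eta$. Lemma 4.2 gives $I_{>k}(g)<\eta$. Hence $I_{\le k}(g)>\eta$, and Lemma 4.2 gives $I_{>k}(f)<\eta$.

By the minimality of $k$, both $I_{<k}(f)$ and $I_{<k}(g)$ are below $\eta$. So (4.1) gives $I_{[n]\setminus\{k\}}\le2\eta$ for both functions. Apply Lemma 4.3. ∎

### 4.4. Rounding to a transitive constitution

Choose $c_0=c_0(q,K)>0$ so that every nonempty event depending on at most three voters has probability at least $c_0$. Put $\varepsilon'=\min(\varepsilon,c_0)/N$.

Consider the $N$ numbers $\min_{s=\pm1}\mu(F^{ab}=s)$. One of the $N+1$ intervals $(4^{-j-1}\varepsilon',4^{-j}\varepsilon']$, for $0\le j\le N$, contains none of them. Write it as $(\varepsilon_0,4\varepsilon_0]$. Call a pair *frozen* if its number is at most $\varepsilon_0$, and *active* otherwise.

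Suppose that $\operatorname{par}_\mu(F)$ is below both $\varepsilon_0$ and the threshold of Proposition 4.4 for $\varepsilon_0$. Define a constitution $G$ as follows.

- On a frozen pair, use the nearest constant.
- On an active pair that shares a candidate with another active pair, use a one-voter function given by Proposition 4.4.
- On every remaining pair, keep $F^{ab}$.

Each comparison changes with probability at most $\varepsilon_0$. So on any triple, $G$ is cyclic with probability less than $4\varepsilon_0\le c_0$. We claim that this event is empty.

If the triple contains a pair of the third kind, its other two pairs are frozen. The cyclic event is then either empty or of the form $\{F^{ab}=s\}$, and the latter has probability above $4\varepsilon_0$. Otherwise the event depends on at most three voters, and is empty by the choice of $c_0$.

Thus $G\in\mathcal F_q$, and $\operatorname{dist}_\mu(F)\le N\varepsilon_0<\varepsilon$. Since $\varepsilon_0\ge c\varepsilon$, this proves Theorem 1. ∎

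**Proof of Corollary 2.** The Kendall model is $K$-bounded with $K=4\beta dN\le2$. Changing a neighbour of $i$ changes the conditional log-weights at $i$ by a function $D$ of oscillation at most $4\beta N$.

Along the linear interpolation of these log-weights, the probability of any event $A$ has derivative $\operatorname{Cov}(\mathbf 1_A,D)$. This is at most $\beta N$ in absolute value. So Fact B applies with row sums at most $\beta dN\le1/2$, and Theorem 1 gives the result. ∎

## 5. Proof of Theorem 3

We use induction on $q$. The case $q=1$ is trivial. Write $\operatorname{av}$ for the average over candidates $a$, and put
$$d_a=\sum_b\lambda_{ab},\qquad\ell_a=\sum_b\lambda_{ab}^2 .$$
Let $\lambda^{-a}$ be $\lambda$ with candidate $a$ deleted, so that $|\lambda^{-a}|^2=|\lambda|^2-\ell_a$.

As in [KM], condition on the top candidate, separately condition on the bottom candidate, and average the two identities. This gives
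$$e^{\Psi(\lambda)}=\operatorname{av}\big[\cosh(d_a)\,e^{\Psi(\lambda^{-a})}\big].$$
By the inductive hypothesis, it suffices to prove
$$\operatorname{av}\big[\cosh(d_a)\,e^{-q\ell_a/6}\big]\le e^{|\lambda|^2/6}.\tag{5.1}$$

Define $V_a\in\mathbb R^q$ by $V_a(b)=\sqrt{q/6}\,(\lambda_{ab}-d_a/q)$, and set
$$r_a=|V_a|,\qquad\bar r=\operatorname{av}r_a,\qquad v=\operatorname{av}(r_a-\bar r)^2,\qquad t=\tfrac16\operatorname{av}d_a^2 .$$
Then $r_a^2=(q\ell_a-d_a^2)/6$. Antisymmetry gives $\operatorname{av}V_a(b)=-d_b/\sqrt{6q}$, so
$$\bar r^2\ge|\operatorname{av}V_a|^2=t.$$
Since $\sum_a\ell_a=2|\lambda|^2$, we obtain
$$\frac{|\lambda|^2}6=\frac{t+\bar r^2+v}{2}\ge t+\frac v2.\tag{5.2}$$

We need two elementary bounds. First, $\cosh d\le(1+d^2/3)e^{d^2/6}$: comparing Taylor coefficients reduces this to $6^kk!\le(2k+1)!$. Second, the second derivative of $e^{-r^2}$ is at most $4e^{-3/2}<1$, so $\operatorname{av}e^{-r_a^2}\le e^{-\bar r^2}+v/2$.

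The left side of (5.1) is therefore at most
$$\operatorname{av}\big[(1+d_a^2/3)e^{-r_a^2}\big]\le e^{-t}+\frac v2+2t\le e^t+\frac v2\le e^{t+v/2}.$$
The middle step is $t\le\sinh t$. Now (5.2) proves (5.1).

For optimality, take $\lambda_{1b}=1$ for $b>1$, and all other coordinates zero. Then $\langle\lambda,\varphi\rangle$ is uniform on $\{1-q,3-q,\dots,q-1\}$. Its variance is $(q^2-1)/3=\frac{q+1}3|\lambda|^2$. Scaling $\lambda$ to zero shows that the constant cannot be improved. ∎

## 6. Proof of Theorem 4

Put $\sigma^2=(q+1)/3$ and $M_n=\frac1n\sum_i\varphi(X_i)$. Let $P$ be the uniform law on profiles. Then $dQ_{n,\alpha}/dP=Z^{-1}e^{\alpha n|M_n|^2/2}$.

### Part (a)

This is a quantitative form of the contiguity argument of [KM]. Choose $r>1$ with $r\alpha\sigma^2<1$, and let $\xi$ be a standard Gaussian vector in $\mathbb R^N$. By Theorem 3,
$$\mathbb E_Pe^{r\alpha n|M_n|^2/2}=\mathbb E_\xi\mathbb E_Pe^{\sqrt{r\alpha n}\langle\xi,M_n\rangle}\le(1-r\alpha\sigma^2)^{-N/2}.$$
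Hence $1\le Z\le C$. Together with Hölder's inequality, this gives
$$cP(A)\le Q_{n,\alpha}(A)\le CP(A)^{1-1/r}$$
for every event $A$. Now apply the polynomial bound for $P$, from Corollary 2 or [Ke].

### Part (b)

For a law $\nu$ on $S_q$ with mean $m=\mathbb E_\nu\varphi$, put
$$\Lambda(\nu)=\tfrac\alpha2|m|^2-\operatorname{KL}(\nu\,\|\,\text{uniform}).$$
By Stirling's formula, each attainable empirical law $\nu$ of the votes has probability $\exp(n(\Lambda(\nu)-\max\Lambda)+o(n))$, uniformly in $\nu$. Pass to a subsequence along which the law of $M_n$ converges to a law $\varrho$. Then $\varrho$ is invariant under relabelling the candidates, and it is supported on means of maximizers of $\Lambda$.

Take a unit vector $\theta$ for which $\langle\theta,\varphi\rangle$ has variance $\sigma^2$ under the uniform law. The density $1+s\langle\theta,\varphi\rangle$ has
$$\Lambda\ge\tfrac12s^2\sigma^2(\alpha\sigma^2-1)+O(s^3).$$
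So $\max\Lambda>0$, and every maximizer has $m\ne0$.

By convexity of $|\cdot|^2$, a maximizer also maximizes $\nu'\mapsto\alpha\langle m,\mathbb E_{\nu'}\varphi\rangle-\operatorname{KL}(\nu'\|\text{uniform})$. Hence $\nu(\pi)\propto e^{\alpha\langle m,\varphi(\pi)\rangle}$.

**Claim.** If a maximizer has $m_{23}>0$, then $m_{13}>m_{12}$.

We use two-point symmetrization. Let $\tau$ swap candidates $2$ and $3$. For each ranking $\pi$ with $2$ above $3$, let $B(\pi)$ be the set of candidates between them, and put
$$\Delta(\pi)=\nu(\pi)-\nu(\tau\pi),\qquad\psi(\pi)=\tfrac12\big(\varphi(\pi)-\varphi(\tau\pi)\big).$$
The swap reverses the comparison of $2$ with $3$, and their comparisons with members of $B(\pi)$. Thus
$$\langle\psi(\pi),\psi(\pi')\rangle=1+2|B(\pi)\cap B(\pi')|>0.\tag{6.1}$$

The swap acts on $\mathbb R^N$ as an orthogonal involution. The component of $m$ in its $(-1)$-eigenspace is $\sum_\pi\Delta(\pi)\psi(\pi)$.

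Exchange the masses of $\pi$ and $\tau\pi$ wherever $\Delta(\pi)<0$. This preserves the entropy and the other component of $m$. By (6.1), it strictly increases $|m|$ if $\Delta$ takes both signs. Since $\nu$ is a maximizer and $\sum_\pi\Delta(\pi)=m_{23}>0$, we must have $\Delta\ge0$.

It follows that, for every $\pi$ with $2$ above $3$,
$$\log\frac{\nu(\pi)}{\nu(\tau\pi)}=2\alpha\sum_{\pi'}\Delta(\pi')\langle\psi(\pi'),\psi(\pi)\rangle>0 .$$
Therefore $m_{13}-m_{12}=2\sum_{\pi:\,1\in B(\pi)}\Delta(\pi)>0$. This proves the claim.

Let $m^*>0$ be the maximum of $m_{12}$ on the support of $\varrho$. By symmetry it is also the maximum of every other coordinate. By the claim, no point of the support has $m_{12}=m_{23}=m^*$. By compactness there is $t\in(0,m^*)$ such that no point of the support has both $m_{12}\ge t$ and $m_{23}\ge t$.

Define $F_n$ as follows.

- Candidate $1$ beats $2$ exactly when $(M_n)_{12}>t$.
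- Candidate $2$ beats $3$ exactly when $(M_n)_{23}>t$.
- Candidate $3$ always beats $1$.
- All other candidates come below these three, in a fixed order.

A paradox requires both inequalities to hold. So $\operatorname{par}(F_n)\to0$ along the subsequence.

Each of the two inequalities has probability at most $1/2$ and at least $\varrho(m_{12}>t)-o(1)$, where $\varrho(m_{12}>t)>0$. So $F_n^{12}$ and $F_n^{23}$ stay bounded away from constants. The constant $F_n^{13}$ is at distance $1/2$ from every $\pm x^{13}(X_i)$.

On $\{1,2,3\}$, a member of $\mathcal F_q$ either has two constant comparisons, or copies or reverses one voter. Hence $\operatorname{dist}(F_n)$ stays bounded away from zero, and QA fails. ∎

These models are $K$-bounded uniformly in $n$. So hypothesis (P) cannot be dropped from Theorem 1.

## 7. Proof of Theorem 5

Put $\kappa=1/\alpha_q$, so that $\alpha\kappa<1$. In this section, constants depend only on $q$ and $\alpha$. Note that $\beta\le\alpha/d_0$ can be made as small as we wish.

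**Lemma 7.1.** For all $\lambda$, we have $|\nabla\Psi(\lambda)|\le\kappa|\lambda|$, where $\nabla\Psi$ is the ordinary gradient.

*Proof.* For any $\theta$ with $|\theta|=|\lambda|$, convexity, $\Psi\ge0$ and Theorem 3 give
$$\langle\nabla\Psi(\lambda),\theta\rangle\le\Psi(\lambda+\theta)\le\tfrac23(q+1)|\lambda|^2.$$
This proves the lemma for $q\ge4$.

For $q=3$, the six vectors $\varphi(\pi)$ are $\pm v_1,\pm v_2,\pm v_3$, where $|v_k|^2=3$ and $\langle v_k,v_l\rangle=-1$ for $k\ne l$. The matrix $V$ with rows $v_k$ therefore has norm $2$. Put $u=V\lambda$. Then $\nabla\Psi=V^{\mathsf T}w$, where $w_k=\sinh u_k/\sum_l\cosh u_l$. Comparing Taylor coefficients gives
$$|w_k|\le\frac{\sinh|u_k|}{\cosh u_k+2}\le\frac{|u_k|}3 .$$
So $|\nabla\Psi(\lambda)|\le\frac43|\lambda|$. ∎

Let $\lambda_i=\beta\sum_{j\sim i}\varphi(X_j)$ be the local field at $i$, so that $|\lambda_i|\le C$. Let $D_iW=W-\mathbb E[W\mid X_{-i}]$. Each $D_i$ is an orthogonal projection, and
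$$D_i\varphi(X_i)=\varphi(X_i)-\nabla\Psi(\lambda_i).$$
The next lemma adapts Chatterjee's argument for approximate mean-field equations [C].

**Lemma 7.2.** For every vertex $j$ and every real function $U$,
$$\mathbb E\big[|\lambda_j|\,U^2\big]\le C\beta^{1/4}\big(\mathbb EU^2+\mathbb E|\nabla U|^2\big).$$

*Proof.* Put $\xi_j=\beta\sum_{k\sim j}D_k\varphi(X_k)$. Then $|\xi_j|\le C$, and changing one vote changes $\xi_j$ by at most $C\beta+C\beta^2d\le C\beta$.

By self-adjointness of $D_k$, (2.1) and Cauchy–Schwarz,
$$\begin{aligned}\|\xi_jU\|_2^2&=\beta\sum_{k\sim j}\mathbb E\big\langle\varphi(X_k),D_k(\xi_jU^2)\big\rangle\\&\le C\beta\sum_{k\sim j}\big(\beta\|U\|_2^2+\|U\|_2\|\partial_kU\|_2\big)\\&\le C\sqrt\beta\,\big(\mathbb EU^2+\mathbb E|\nabla U|^2\big).\end{aligned}$$
Since $\lambda_j=\xi_j+\beta\sum_{k\sim j}\nabla\Psi(\lambda_k)$, Lemma 7.1 gives
$$\max_j\|\lambda_jU\|_2\le\max_j\|\xi_jU\|_2+\alpha\kappa\max_j\|\lambda_jU\|_2 .$$
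Absorb the last term, and use $\mathbb E[|\lambda_j|U^2]\le\|\lambda_jU\|_2\|U\|_2$. ∎

We now square the operator $\mathcal L=\sum_iD_i$. This is the discrete Bochner method [BCDP]; see [LL] for its connection with two-site maximal correlations. We keep the second-difference term and use it, through Lemma 7.2, to control large local fields.

**Two sites.** Fix $i\ne j$ and condition on all other votes. Let $\rho_{ij}$ be the conditional maximal correlation of $X_i$ and $X_j$. Decompose
$$W=\text{const}+u(X_i)+v(X_j)+W_{ij},$$
where $u$ and $v$ are centered, and $W_{ij}$ is orthogonal to all functions of a single site. With $Tu=\mathbb E[u\mid X_j]$, we have
$$D_iW=u-Tu+W_{ij},\qquad D_jW=v-T^*v+W_{ij}.$$

Expand $u$ and $v$ in singular bases of $T$, with singular values $s_k\le\rho_{ij}$. Then
$$\langle u-Tu,v-T^*v\rangle=-\sum_ks_k(1-s_k^2)u_kv_k,\qquad\|u-Tu\|^2=\sum_k(1-s_k^2)u_k^2,$$
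and similarly for $v$. Hence, under the conditional law,
$$\langle D_iW,D_jW\rangle\ge\|W_{ij}\|^2-\tfrac12\rho_{ij}\big(\|D_iW\|^2+\|D_jW\|^2\big).\tag{7.1}$$

If $i\not\sim j$, then $\rho_{ij}=0$. If $i\sim j$, put $\lambda=\lambda_i-\beta\varphi(X_j)$ and $\lambda'=\lambda_j-\beta\varphi(X_i)$. The conditional law is the product of the single-site laws with fields $\lambda$ and $\lambda'$, reweighted by $e^{\beta\langle\varphi(X_i),\varphi(X_j)\rangle}$.

Let $u$ and $v$ have mean zero and variance one under that product. After reweighting, their variances are $1+O(\beta)$ and their covariance is $\beta\langle\mathbb E[u\varphi],\mathbb E[v\varphi]\rangle+O(\beta^2)$, with these expectations taken under the product. Moreover,
$$|\mathbb E[u\varphi]|^2\le\|\nabla^2\Psi(\lambda)\|\le\kappa+C|\lambda|,$$
by Lemma 7.1 at zero and the boundedness of the third derivatives of $\Psi$. The same holds for $v$ and $\lambda'$. Thus
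$$\rho_{ij}\le\beta\big(\kappa+C\beta+C|\lambda_i|+C|\lambda_j|\big).\tag{7.2}$$

**Summation.** Put $\mathcal E=\sum_i\mathbb E(D_iW)^2$ and $U_i=\partial_iW$. Then $|D_iW|\le U_i$ and $\sum_i\mathbb EU_i^2\le C\mathcal E$.

We have $\partial_iU_i=0$. For $j\ne i$, the quantity $\partial_jU_i$ is at most the largest mixed second difference of $W$ in coordinates $i,j$, with the other votes fixed. These differences are the same for $W$ and for $W_{ij}$. So (2.1) gives $\mathbb E(\partial_jU_i)^2\le C\,\mathbb EW_{ij}^2$.

Sum (7.1) over $i\ne j$, insert (7.2), and apply Lemma 7.2 to each $U_i$:
$$\begin{aligned}\mathbb E(\mathcal LW)^2&\ge(1-\alpha\kappa-C\beta)\,\mathcal E+c\sum_i\mathbb E|\nabla U_i|^2-C\beta\sum_i\sum_{j\sim i}\mathbb E\big[(|\lambda_i|+|\lambda_j|)U_i^2\big]\\&\ge(1-\alpha\kappa-C\beta^{1/4})\,\mathcal E+(c-C\beta^{1/4})\sum_i\mathbb E|\nabla U_i|^2 .\end{aligned}$$
For $d_0$ large enough, this is at least $\frac12(1-\alpha\kappa)\mathcal E$.

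Since $\mathcal E=\langle W,\mathcal LW\rangle$, every nonzero eigenvalue of $\mathcal L$ is at least $(1-\alpha\kappa)/2$. The kernel of $\mathcal L$ consists of the constants. So (P) holds with $L=2/(1-\alpha\kappa)$. The model is $4\alpha N$-bounded, and Theorem 1 gives QA. ∎
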